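\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Convex Hull Problem for Products and Sums of Normal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bf A$ and $\bf B$ be normal matrices of order $n$. A problem going back to Marcus and to Merikoski and Virtanen asks whether the $m$th elementary symmetric function of the eigenvalues of $\bf AB$, or of ${\bf A}+{\bf B}$, lies in the convex hull of the values obtained by pairing the two spectra. We settle the problem for products in every order: the answer is positive exactly when $m\in\{1,n-1,n\}$. For sums, it is negative whenever $4\leq m\leq n-1$. Both statements follow from a classification of all linear combinations of the coefficients of the characteristic polynomial. Apart from the combinations covered by Birkhoff's theorem, the inclusion fails for every one that is not a shifted determinant. The Marcus--de Oliveira determinantal conjecture, which we do not decide, is therefore the only statement of this family that remains open.
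\end{abstract}

\section{Introduction}
The spectra of two normal matrices do not determine the spectrum of their sum or product, which also depends on the relative position of the two eigenbases. In several classical inequalities, the extreme positions are those in which the matrices commute. For instance, the argument of Hoffman and Wielandt \cite{HW} shows that the trace of $\bf AB$ lies in the convex hull of the numbers $\sum_i a_ib_{\sigma(i)}$, where the $a_i$ and $b_j$ are the eigenvalues and $\sigma$ runs over the permutations.

Marcus \cite{MAR} raised the same question for the elementary symmetric functions of the eigenvalues of ${\bf A}+{\bf B}$. Merikoski and Virtanen \cite{MV92} studied it together with its counterpart for $\bf AB$. For sums of Hermitian matrices the answer is positive. Fiedler \cite{FIE} treated the determinant, and Drury \cite{DRUH} proved that the whole characteristic polynomial is a convex combination of the permuted ones.

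For normal matrices, most of the work concerns $\det({\bf A}+{\bf B})$, where the inclusion is known as the Marcus--de Oliveira conjecture \cite{MAR}, \cite{OLI}. It holds in order three \cite{BMP}. Huang \cite{HUA} recently proved it in all orders when one spectrum lies on a line or a circle. In order four, Asiryan \cite{ASI} proved it for real normal matrices and Zheng \cite{ZHE} has announced the complex case.

One way to obtain all these inclusions at once would be to find convex weights that depend only on the eigenbases, as proposed in \cite{MV89}. Drury \cite{DRUC} showed that such weights need not exist in order four, and the obstruction was analyzed further in \cite{DRUE}, \cite{HOL}. This does not refute any of the inclusions, since each of them allows the weights to depend on the eigenvalues and on the function considered. To our knowledge, the problem has remained open for products when $2\leq m\leq n-2$ and for sums when $m\geq 4$.

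In this work, we construct eigenvalues for which an obstruction of Drury's kind is detected by a single prescribed function. We then show that further eigenvalues can be added without losing the violation. This decides every case except the determinant.

Section \ref{sec:results} describes the results, and Section \ref{sec:model} sets up the model and recalls the positive cases. The counterexamples are constructed in Section \ref{sec:counter}. Section \ref{sec:examples} specializes them to individual coefficients. Section \ref{sec:discussion} discusses the limits of the method, and Section \ref{sec:conclusion} concludes.

{\it Notations}: Matrices are written in boldface and $(\cdot)^{\sf H}$ is the conjugate transpose. The $k$th elementary symmetric polynomial is $e_k$, with $e_0=1$, and $E_k({\bf X})$ is its value at the eigenvalues of $\bf X$. The symmetric group is $S_n$. In a list of arguments, $t^{[j]}$ stands for $j$ copies of $t$. We put $\omega=e^{2\pi{\rm i}/3}$.

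\section{Main Results}
\label{sec:results}
Let $\diamond$ denote either addition or multiplication. For complex numbers $c_0,\ldots,c_n$, write
\begin{equation}
P=\sum_{k=0}^n c_ke_k,\qquad P[{\bf X}]=\sum_{k=0}^n c_kE_k({\bf X}).
\end{equation}
We say that $P$ has the {\it hull property} for $\diamond$ if
\begin{equation}
\label{eq:hull}
P[{\bf A}\diamond{\bf B}]\in\conv\{P_\sigma:\sigma\in S_n\},\qquad
P_\sigma=P(a_1\diamond b_{\sigma(1)},\ldots,a_n\diamond b_{\sigma(n)}),
\end{equation}
for all normal ${\bf A},{\bf B}\in\mathbb C^{n\times n}$ with eigenvalues $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$.

Two families of polynomials play a special role. They are defined by the following conditions, in which $c\neq0$ and $\tau$ are complex numbers.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
 & sums & products\\ \hline
{\it Birkhoff type} & $c_k=0$ for $4\leq k\leq n$ & $c_k=0$ for $2\leq k\leq n-2$\\
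{\it determinant type} & $c_k=c\tau^{n-k}$ for $2\leq k\leq n$ & $c_k=c\tau^{n-k}$ for $1\leq k\leq n-1$, with $\tau\neq0$
\end{tabular}
\end{center}
Polynomials of Birkhoff type have the hull property, and for $n\leq3$ there are no others. For a polynomial of determinant type, the hull property is equivalent to the Marcus--de Oliveira conjecture in order $n$.

Our main result, Theorem \ref{th:main}, states that {\it every other polynomial fails the hull property}, for both operations and in every order. In particular, $E_m({\bf AB})$ can leave the convex hull for all $2\leq m\leq n-2$, and $E_m({\bf A}+{\bf B})$ can leave it for all $4\leq m\leq n-1$.

The proof rests on two constructions in order four. Theorem \ref{th:block} uses one fixed orthogonal matrix, and spectra made of a small equilateral triangle and one further point. Both spectra can be confined to arbitrarily small discs, which is what allows the passage to higher orders. This construction misses one case, that of $E_2({\bf AB})$ in order four, which is treated in Theorem \ref{th:e2}.

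\section{Matrix Model}
\label{sec:model}
After a unitary change of basis, ${\bf A}=\diag(a_1,\ldots,a_n)$ and ${\bf B}={\bf U}\diag(b_1,\ldots,b_n){\bf U}^{\sf H}$ with $\bf U$ unitary. The matrix $(\tau{\bf I}+{\bf A}\diamond{\bf B}){\bf U}$ has entries $(\tau+a_i\diamond b_j)U_{ij}$. Expanding its determinant and comparing powers of $\tau$ gives
\begin{equation}
\label{eq:signed}
P[{\bf A}\diamond{\bf B}]=\sum_{\sigma\in S_n}\mu_{\bf U}(\sigma)P_\sigma,\qquad
\mu_{\bf U}(\sigma)=\frac{\sgn(\sigma)}{\det{\bf U}}\prod_{i=1}^nU_{i\sigma(i)}.
\end{equation}
These weights appear in \cite{MV89}. They sum to one but need not be nonnegative. By the cofactor formula, $\sum_{\sigma:\sigma(i)=j}\mu_{\bf U}(\sigma)=|U_{ij}|^2$.

We recall the standard argument for the positive cases. If $P$ is of Birkhoff type, there are numbers $\psi_{ij}$, depending on the spectra, such that $P_\sigma=\sum_i\psi_{i\sigma(i)}$. For sums, this follows from Newton's identities, because $e_1$ does not depend on $\sigma$. For products, $e_n$ does not depend on $\sigma$, and $e_{n-1}$ equals $\sum_i(\prod_{k\neq i}a_k)(\prod_{l\neq\sigma(i)}b_l)$. Equation \eqref{eq:signed} then reads $P[{\bf A}\diamond{\bf B}]=\sum_{i,j}|U_{ij}|^2\psi_{ij}$. The matrix $(|U_{ij}|^2)$ is doubly stochastic, hence a convex combination of permutation matrices by Birkhoff's theorem \cite{BIR}. This proves \eqref{eq:hull}.

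If $P$ is of determinant type, then $P[{\bf A}\diamond{\bf B}]$ differs from $c\det(\tau{\bf I}+{\bf A}\diamond{\bf B})$ by a quantity independent of $\bf U$. For sums, the equivalence with the Marcus--de Oliveira conjecture follows by translating $\bf A$. For products, it follows from the identity $\det(\tau{\bf I}+{\bf AB})=\det({\bf A}+\tau{\bf B}^{-1})\det{\bf B}$ and continuity.

To treat both operations together, we use coordinates centered at a point $z\in\mathbb C$, with $z\neq0$ for products. Set
\begin{equation}
\label{eq:local}
\varphi(a,b)=z+a+b+\chi ab,\qquad
(\chi,\lambda)=\begin{cases}(0,1)&\text{for sums},\\ (1/z,1/z)&\text{for products}.\end{cases}
\end{equation}
Then $\varphi(a,b)$ is $(z+a)+b$ in the first case and $(z+a)(1+b/z)$ in the second. Any lists $(a_i)$ and $(b_j)$, together with a unitary $\bf U$, therefore define a normal pair whose paired eigenvalues combine to $\varphi(a_i,b_j)$. Formula \eqref{eq:signed} applies to this pair.

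Finally, define the following polynomial in $n-2$ variables:
\begin{equation}
\label{eq:Q}
Q=-\sum_{k=0}^{n-2}c_{k+2}e_k\quad\text{for sums},\qquad
Q=\sum_{k=0}^{n-2}c_{k+1}e_k\quad\text{for products}.
\end{equation}
Write $P(x,y,w)=P_0(w)+(x+y)P_1(w)+xyP_2(w)$ for $w\in\mathbb C^{n-2}$. Then $Q=-P_2$ for sums and $Q=P_1$ for products. In both cases, direct substitution gives
\begin{align}
\label{eq:deriv}
(\chi\partial_1P-\partial_1\partial_2P)(z,z,w)&=\lambda Q(w),\\
\label{eq:swap}
P(z,\varphi(a,b),w)-P(z+a,z+b,w)&=\lambda ab\,Q(w).
\end{align}
Thus $Q$ measures the effect of exchanging two partners in a pairing.

\section{Counterexamples}
\label{sec:counter}

\subsection{Order four}
\subsubsection{Construction with clustered spectra}
Index rows and columns by $\ast,0,1,2$, the last three being read modulo $3$. Consider the orthogonal matrix
\begin{equation}
{\bf U}_0=\frac1{\sqrt7}
\begin{pmatrix}
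-1&\sqrt2&\sqrt2&\sqrt2\\
\sqrt2&2&-1&0\\
\sqrt2&0&2&-1\\
\sqrt2&-1&0&2
\end{pmatrix},\qquad \det{\bf U}_0=-1.
\end{equation}
Eleven permutations have nonzero weight. In cycle notation, with $l=0,1,2$, they are
\begin{equation}
\label{eq:weights}
\begin{array}{c|ccccc}
\sigma&{\rm id}&(\ast,l)&(\ast,l,l+1)&(\ast,l,l+1,l+2)&(0,1,2)\\ \hline
49\,\mu_{{\bf U}_0}(\sigma)&8&8&4&2&-1
\end{array}
\end{equation}
We look for spectra such that, to leading order, the ten permutations of positive weight lie on a supporting line of the convex hull and the eleventh does not.

\begin{theorem}
\label{th:block}
Let $\chi,d_0,\ldots,d_4\in\mathbb C$, let $g=\sum_{k=0}^4d_ke_k$ be a polynomial in four variables, and put $D_k=\chi d_k-d_{k+1}$ for $k=1,2,3$. Assume that $D_2\neq0$ and define
\begin{equation}
\label{eq:auv}
\alpha=-D_1/D_2,\qquad u=\alpha(D_2+\alpha D_3),\qquad v=\alpha^2(\chi D_2-D_3).
\end{equation}
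Suppose that $u\neq0$ and that, for some $\theta\in(0,1]$,
\begin{equation}
\label{eq:kappa}
\frac vu=\kappa(\theta),\qquad\text{where}\quad \kappa(\theta)=\frac{2{\rm i}\theta}{\sqrt3-{\rm i}\theta}.
\end{equation}
Then there are lists $a,b\in\mathbb C^4$ with entries of modulus at most $2|\alpha|$, and a number $\gamma$ of modulus one, such that
\begin{equation}
\label{eq:violation}
\re\Big(\gamma\sum_\sigma\mu_{{\bf U}_0}(\sigma)g_\sigma\Big)>\max_\sigma\re(\gamma g_\sigma).
\end{equation}
Here $g_\sigma$ is the value of $g$ at the four numbers $w_i=a_i+b_{\sigma(i)}+\chi a_ib_{\sigma(i)}$.
\end{theorem}

\begin{IEEEproof}
Since $u\neq0$, both $\alpha$ and $D_1$ are nonzero. Let $\xi,\xi',\zeta$ be complex numbers, to be fixed below independently of a small parameter $\eta>0$. For $i=0,1,2$, put $x_i=\omega^{-i}$ and $y_i=\zeta\omega^i$, and take
\begin{equation}
a_\ast=\alpha+\eta\xi,\qquad b_\ast=\alpha+\eta\xi',\qquad a_i=\eta x_i,\qquad b_i=\eta y_i.
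\end{equation}
Write
\begin{equation}
C=d_0+d_1(a_\ast+b_\ast)+d_2a_\ast b_\ast,\qquad
S_\sigma=\sum_{j\neq\ast,\ \sigma(j)\neq\ast}x_jy_{\sigma(j)}.
\end{equation}
We first expand $g_\sigma$ to second order in $\eta$.

Suppose that $\sigma(\ast)=\ast$. The sums of the $x_i$, of the $y_i$ and of their squares all vanish. Hence $e_1(w_0,w_1,w_2)=\chi\eta^2S_\sigma$ and $e_2(w_0,w_1,w_2)=-\eta^2S_\sigma+O(\eta^3)$. It follows that
\begin{align}
g_\sigma&=d_0+d_1w_\ast+\eta^2(D_1+D_2w_\ast)S_\sigma+O(\eta^3)\nonumber\\
\label{eq:fixed}
&=C+a_\ast b_\ast D_1+\eta^2(u+v)S_\sigma+O(\eta^3),
\end{align}
where we used $D_1+D_2(2\alpha+\chi\alpha^2)=\alpha D_2+\chi\alpha^2D_2=u+v$.

Suppose now that $\sigma(i)=\ast$ and $\sigma(\ast)=l$, with $i,l\neq\ast$. Let $j,j'$ be the two remaining rows. Since the product of two distinct $x$'s is the square of the third, and likewise for the $y$'s, we have
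\begin{align*}
w_\ast&=a_\ast+\eta(1+\chi a_\ast)y_l,& w_j+w_{j'}&=-\eta(x_i+y_l)+\chi\eta^2S_\sigma,\\
w_i&=b_\ast+\eta(1+\chi b_\ast)x_i,& w_jw_{j'}&=\eta^2(x_i^2+y_l^2+x_iy_l-S_\sigma)+O(\eta^3).
\end{align*}
We substitute these in
\begin{equation*}
g_\sigma=G_0+G_1(w_j+w_{j'})+G_2w_jw_{j'},\qquad G_k=d_k+d_{k+1}(w_\ast+w_i)+d_{k+2}w_\ast w_i.
\end{equation*}
The term free of $x$ and $y$ is $C$. The coefficient of $\eta x_i$ is
\begin{equation*}
(1+\chi b_\ast)(d_1+d_2a_\ast)-d_1-d_2(a_\ast+b_\ast)-d_3a_\ast b_\ast=b_\ast(D_1+a_\ast D_2)=\eta\xi b_\ast D_2,
\end{equation*}
and that of $\eta y_l$ is likewise $\eta\xi'a_\ast D_2$. Up to $O(\eta)$, the remaining coefficients are
\begin{align*}
\eta^2S_\sigma&:\quad D_1+2\alpha D_2+\alpha^2D_3=u,\\
\eta^2x_i^2\ \text{and}\ \eta^2y_l^2&:\quad -(1+\chi\alpha)(d_2+\alpha d_3)+d_2+2\alpha d_3+\alpha^2d_4=-u,\\
\eta^2x_iy_l&:\quad (1+\chi\alpha)^2d_2-2(1+\chi\alpha)(d_2+\alpha d_3)+d_2+2\alpha d_3+\alpha^2d_4=v.
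\end{align*}
Therefore
\begin{equation}
\label{eq:moved}
g_\sigma=C+\eta^2\left[vx_iy_l+uS_\sigma+(\alpha D_2\xi x_i-ux_i^2)+(\alpha D_2\xi'y_l-uy_l^2)\right]+O(\eta^3).
\end{equation}

We now choose the direction and the free parameters. Let
\begin{equation}
\gamma_\eta=\frac{{\rm i}-(1+3\theta)\eta^2}{a_\ast b_\ast D_1},\qquad
p=-2\omega\Big(1-\frac{{\rm i}\theta}{\sqrt3}\Big),\qquad
q=\kappa(\theta)p=-\frac{4{\rm i}\theta\omega}{\sqrt3}.
\end{equation}
The limit $\gamma_0={\rm i}/(\alpha^2D_1)$ does not depend on $\xi,\xi',\zeta$. We may thus define these three numbers by
\begin{equation}
\gamma_0u\zeta=p,\qquad \gamma_0\alpha D_2\xi=\overline{\gamma_0u},\qquad \gamma_0\alpha D_2\xi'\zeta=\overline{\gamma_0u\zeta^2}.
\end{equation}
The square of a cube root of unity is its conjugate. Each of the two expressions in parentheses inside the bracket of \eqref{eq:moved} therefore becomes purely imaginary when multiplied by $\gamma_0$. Moreover, $\gamma_0v\zeta=q$ by \eqref{eq:kappa}. The numbers $p_k=\re(p\omega^k)$ and $q_k=\re(q\omega^k)$ are
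\begin{equation}
(p_0,p_1,p_2)=(1-\theta,1+\theta,-2),\qquad (q_0,q_1,q_2)=(2\theta,-2\theta,0).
\end{equation}
By \eqref{eq:fixed} and \eqref{eq:moved}, as $\eta\to0$ the quantity $\eta^{-2}\re\big(\gamma_\eta(g_\sigma-C)\big)$ tends to
\begin{equation}
F(\sigma)=\begin{cases}
-1-3\theta+\sum_{j\neq\ast}\big(p_{\sigma(j)-j}+q_{\sigma(j)-j}\big)&\text{if }\sigma(\ast)=\ast,\\
q_{l-i}+\sum_{j\neq\ast,i}p_{\sigma(j)-j}&\text{if }\sigma(i)=\ast,\ \sigma(\ast)=l,\ i\neq\ast.
\end{cases}
\end{equation}

To list the values of $F$, let $\pi$ be the permutation of $\{0,1,2\}$ obtained by deleting $\ast$ from its cycle in $\sigma$. In the second case, $\pi(i)=l$. Either $\pi$ is a translation, and the three differences $\pi(j)-j$ are equal, or it is a transposition, and they are $0,1,2$ in some order. Let $k$ be the amount of the translation in the first row below, and let $k=l-i$ in the last two rows. We obtain
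\begin{equation}
\begin{array}{l|ccc}
F(\sigma)&k=0&k=1&k=2\\ \hline
\sigma(\ast)=\ast,\ \pi\text{ a translation}&{\bf 2}&2-6\theta&-7-3\theta\\
\sigma(\ast)\neq\ast,\ \pi\text{ a translation}&{\bf 2}&{\bf 2}&-4\\
\sigma(\ast)\neq\ast,\ \pi\text{ a transposition}&3\theta-1&-1-3\theta&{\bf 2}
\end{array}
\end{equation}
The three remaining permutations are the transpositions that fix $\ast$, and they have $F=-1-3\theta$.

Since $0<\theta\leq1$, the maximum of $F$ is $2$. The bold entries correspond exactly to the ten permutations of positive weight in \eqref{eq:weights}, while $F((0,1,2))=2-6\theta$. Hence
\begin{equation}
\sum_\sigma\mu_{{\bf U}_0}(\sigma)F(\sigma)=2+\frac{6\theta}{49}>\max_\sigma F(\sigma).
\end{equation}
The weights are real and sum to one, so \eqref{eq:violation} holds with $\gamma=\gamma_\eta/|\gamma_\eta|$ for all small $\eta$. For small $\eta$, the entries of $a$ and $b$ also have modulus at most $2|\alpha|$.
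\end{IEEEproof}

\subsubsection{The second coefficient of a product}
The next example is a perturbation of a pair of unitary matrices. We return to the indices $1,2,3,4$, and $a_i,b_j$ again denote the eigenvalues themselves.

\begin{theorem}
\label{th:e2}
For $n=4$, the polynomial $e_2$ does not have the hull property for products.
\end{theorem}

\begin{IEEEproof}
For a vector $x\in\mathbb R^4$ with zero sum and a two-element set $I$, write $x_I=\sum_{i\in I}x_i$. Then $x_{I^c}=-x_I$, and the triple $(x_{12},x_{13},x_{14})$ can be prescribed freely. Put $r=\sqrt3$ and $\delta=1/4$, and define four such vectors by
\begin{equation}
\begin{array}{c|ccc}
I&12&13&14\\ \hline
s_I&\pi/2&\pi/3&\pi/3\\
t_I&0&\pi/3&\pi/3\\
x_I&-1&2-r&2-r+\delta\\
y_I&-1&r-4-\delta&r
\end{array}
\end{equation}
For small $\eta>0$, let $a_j=e^{{\rm i}s_j+\eta x_j}$ and $b_j=e^{{\rm i}t_j+\eta y_j}$. The terms of $P_\sigma=e_2(a_1b_{\sigma(1)},\ldots,a_4b_{\sigma(4)})$ indexed by $I$ and by $I^c$ are reciprocal. Consequently,
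\begin{equation}
\label{eq:im}
\im P_\sigma=\eta\,(\ell(\sigma)-4)+O(\eta^3),\qquad
\ell(\sigma)=4+\sum_{I\in\{12,13,14\}}W(I,\sigma(I)),
\end{equation}
where $W(I,J)=2(x_I+y_J)\sin(s_I+t_J)$ is given by
\begin{equation*}
\begin{array}{c|cccccc}
I\backslash J&12&34&13&24&14&23\\ \hline
12&-4&0&r-5-\delta&3-r+\delta&r-1&-1-r\\
13&r-3&3r-3&-2r-r\delta&0&2r&0\\
14&r-3+r\delta&3r-3+r\delta&-2r&0&2r+r\delta&0
\end{array}
\end{equation*}
Write $\sigma$ as the word $\sigma(1)\sigma(2)\sigma(3)\sigma(4)$, and set $K=4r-4-\delta$ and $K'=4+4r+\delta+r\delta$. The $24$ values of $\ell$ are
\begin{equation}
\label{eq:ell}
\begin{array}{ll|ll|ll|ll}
1234&0&1243&0&2134&0&2143&0\\
1423&0&1432&0&4123&4r+r\delta&4132&4r\\
2314&0&2341&r\delta&3214&0&3241&0\\
3412&4-2r-r\delta&3421&4-2r&4312&4+2r&4321&4+2r+r\delta\\ \hline
1324&K+r\delta&1342&K+r\delta&3124&K+r\delta&3142&K\\
2413&4+\delta&2431&4+\delta+r\delta&4213&K'&4231&K'
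\end{array}
\end{equation}
All of them are nonnegative. By \eqref{eq:signed} and \eqref{eq:im}, it suffices to find a real orthogonal $\bf U$ with $\sum_\sigma\mu_{\bf U}(\sigma)\ell(\sigma)<0$. Indeed, we then have $\im E_2({\bf AB})<\min_\sigma\im P_\sigma$ for small $\eta$.

For $i<j$, let ${\bf R}_{ij}(\psi)$ act as $\left(\begin{smallmatrix}\cos\psi&\sin\psi\\-\sin\psi&\cos\psi\end{smallmatrix}\right)$ on the coordinates $i,j$ and as the identity on the others. For small $\varepsilon>0$, take
\begin{equation}
{\bf U}={\bf LM},\qquad {\bf L}={\bf R}_{12}(\varepsilon^2){\bf R}_{34}(-\varepsilon),\qquad {\bf M}={\bf R}_{13}(\varepsilon^2){\bf R}_{24}(\varepsilon^2).
\end{equation}
Then $\det{\bf U}=1$. Each entry is a single product $U_{ij}=L_{ik}M_{kj}$, where $k=k(i,j)$ is the index common to the block of $i$ in $\bf L$ and the block of $j$ in $\bf M$.

For the sixteen permutations above the line in \eqref{eq:ell}, the map $i\mapsto k(i,\sigma(i))$ is a bijection. Such a permutation is obtained by choosing, for each of the four rotations, whether to exchange its two indices. Its weight is a product of four factors: the squared sine of the angle for an exchange, and the squared cosine otherwise. This weight is $O(\varepsilon^8)$ if at least two of the three rotations of angle $\varepsilon^2$ make an exchange. The other eight permutations are
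\begin{equation*}
1234,\quad1243,\quad2134,\quad2143,\quad3214,\quad3241,\quad1432,\quad1423,
\end{equation*}
and $\ell$ vanishes on all of them.

For the eight permutations below the line, the product $\prod_iU_{i\sigma(i)}$ is
\begin{equation*}
L_{11}L_{21}L_{34}L_{44}M_{11}M_{13}M_{42}M_{44}\qquad\text{or}\qquad L_{12}L_{22}L_{33}L_{43}M_{22}M_{24}M_{31}M_{33}.
\end{equation*}
Both expressions equal the product of the sines and cosines of the four angles, which is $-\varepsilon^7+O(\varepsilon^9)$. The sum of $\sgn(\sigma)\ell(\sigma)$ over these eight permutations is $2r\delta$. Altogether,
\begin{equation}
\sum_\sigma\mu_{\bf U}(\sigma)\ell(\sigma)=-2r\delta\,\varepsilon^7+O(\varepsilon^8),
\end{equation}
which is negative for small $\varepsilon$.
\end{IEEEproof}

\subsection{Arbitrary order}
Adding eigenvalues to a counterexample creates new pairings, and their values may enlarge the convex hull enough to absorb the violation. We prevent this by taking the block of order four close to a scalar pair. The added eigenvalues can then be chosen so that every new pairing lies strictly behind the supporting line.

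\begin{theorem}
\label{th:main}
Let $n\geq4$ and let $\diamond$ be addition or multiplication. If $P=\sum_{k=0}^nc_ke_k$ is neither of Birkhoff type nor of determinant type, then $P$ does not have the hull property for $\diamond$.
\end{theorem}

\begin{IEEEproof}
Consider first products with $n=4$ and $c_1=c_3=0$. Then $c_2\neq0$, and $E_4({\bf AB})$ does not depend on $\bf U$, so Theorem \ref{th:e2} applies. We exclude this case from now on.

Put $N=n-4$. Since $Q$ is symmetric and affine in each variable, we may write
\begin{equation}
\label{eq:h}
Q(x,y,t^{[N]})=h_0(t)+h_1(t)(x+y)+h_2(t)xy,\qquad h(z,t)=Q(z,z,t^{[N]}).
\end{equation}
The center of the construction is supplied by the next lemma, whose proof is given in Appendix \ref{ap:A}.

\begin{lemma}
\label{le:center}
Under these assumptions, there are $z_0,t\in\mathbb C$ such that:
\begin{enumerate}
\item[(i)] $z_0$ is a simple root of $h(\cdot,t)$;
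\item[(ii)] $h_2(t)\neq0$ for sums, and $z_0h_1(t)\neq0$ for products;
\item[(iii)] if $N\geq1$, then $(z_0-t)\,Q(z_0^{[3]},t^{[N-1]})\neq0$.
\end{enumerate}
\end{lemma}

Fix such $z_0$ and $t$. For $z$ near $z_0$, we use the coordinates \eqref{eq:local} and the polynomial
\begin{equation}
g(w_1,\ldots,w_4)=P(z+w_1,\ldots,z+w_4,t^{[N]})=\sum_{k=0}^4d_ke_k(w_1,\ldots,w_4).
\end{equation}
By \eqref{eq:deriv}, we have $D_1+D_2(w_3+w_4)+D_3w_3w_4=\lambda Q(z+w_3,z+w_4,t^{[N]})$. Hence
\begin{equation}
D_1=\lambda h(z,t),\qquad D_2=\frac\lambda2\,\partial_zh(z,t),\qquad
\chi D_2-D_3=\begin{cases}-h_2(t)&\text{for sums},\\ h_1(t)/z^2&\text{for products}.\end{cases}
\end{equation}
By (i) and (ii), the functions $\alpha=-D_1/D_2$ and
\begin{equation}
\frac vu=\alpha\,\frac{\chi D_2-D_3}{D_2+\alpha D_3}
\end{equation}
are holomorphic in $z$ near $z_0$, and each has a simple zero there. Now $\kappa(\theta)$ is nonzero and tends to $0$ with $\theta$. By the inverse function theorem, \eqref{eq:kappa} has a solution $z\neq z_0$ for every small $\theta>0$. For this solution $u\neq0$, and $z\to z_0$ and $\alpha\to0$ as $\theta\to0$. Theorem \ref{th:block} thus gives, for every $\varepsilon>0$, a choice of $z$, $a,b\in\mathbb C^4$ and $\gamma$ such that
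\begin{equation}
\label{eq:small}
|z-z_0|<\varepsilon,\qquad |a_i|,|b_i|<\varepsilon,\qquad |\gamma|=1,\qquad\text{and \eqref{eq:violation} holds.}
\end{equation}
If $N=0$, this is the required counterexample by \eqref{eq:signed}.

Let $N\geq1$. We complete the list $a$ with $N$ copies of a small number $\hat a$, and the list $b$ with $N$ copies of
\begin{equation}
\hat b=\frac{t-z-\hat a}{1+\chi\hat a},\qquad\text{so that}\quad\varphi(\hat a,\hat b)=t.
\end{equation}
The permutations of $S_n$ that preserve the original four indices give exactly the values $g_\sigma$. We must control the others.

Consider first the limiting data $z=z_0$ and $a=b=0$. A permutation that sends exactly $j$ of the original indices to added ones has the value
\begin{equation}
V_j=P\big(z_0^{[4-j]},(z_0+\hat a)^{[j]},(z_0+\hat b)^{[j]},t^{[N-j]}\big),\qquad 0\leq j\leq\min(4,N).
\end{equation}
For $j\geq1$, identity \eqref{eq:swap} gives
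\begin{align}
V_j-V_{j-1}&=-\lambda\hat a\hat b\,Q\big(z_0^{[4-j]},(z_0+\hat a)^{[j-1]},(z_0+\hat b)^{[j-1]},t^{[N-j]}\big)\nonumber\\
&=\Lambda\hat a+O(|\hat a|^2),
\end{align}
where $\Lambda=\lambda(z_0-t)Q(z_0^{[3]},t^{[N-1]})$ is nonzero by (iii). For $|\gamma|=1$, take $\hat a=-\rho/(\gamma\Lambda)$. If $\rho>0$ is small enough, then
\begin{equation}
\re\big(\gamma(V_j-V_0)\big)\leq-\rho/2\qquad\text{for all }j\geq1\text{ and all }|\gamma|=1.
\end{equation}
Fix such a $\rho$.

The permutation values are continuous in $(z,a,b,\gamma)$, and $\gamma$ ranges over a compact set. There is therefore an $\varepsilon>0$, independent of $\gamma$, such that each value is within $\rho/5$ of the corresponding $V_j$ whenever $|z-z_0|<\varepsilon$ and $|a_i|,|b_i|<\varepsilon$. For such data, the maximum of $\re(\gamma P_\sigma)$ over $S_n$ is attained at a permutation that preserves the original four indices.

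Choose $z,a,b,\gamma$ as in \eqref{eq:small} for this $\varepsilon$, and let ${\bf U}={\bf U}_0\oplus{\bf I}_N$. The resulting normal pair satisfies
\begin{equation}
\re\big(\gamma P[{\bf A}\diamond{\bf B}]\big)=\re\Big(\gamma\sum_{\sigma\in S_4}\mu_{{\bf U}_0}(\sigma)g_\sigma\Big)>\max_{\sigma\in S_4}\re(\gamma g_\sigma)=\max_{\sigma\in S_n}\re(\gamma P_\sigma).
\end{equation}
Thus \eqref{eq:hull} fails.
\end{IEEEproof}

\section{Examples and Consequences}
\label{sec:examples}
Take $P=e_m$ with $1\leq m\leq n$. For products, $e_m$ is of Birkhoff type when $m\in\{1,n-1,n\}$, and otherwise of neither type. For sums, it is of Birkhoff type when $m\leq3$, of determinant type when $m=n$, and otherwise of neither type. This answers the original questions.

\begin{corollary}
Let $1\leq m\leq n$. The inclusion
\begin{equation}
E_m({\bf AB})\in\conv\{e_m(a_1b_{\sigma(1)},\ldots,a_nb_{\sigma(n)}):\sigma\in S_n\}
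\end{equation}
holds for all normal ${\bf A},{\bf B}$ of order $n$ if and only if $m\in\{1,n-1,n\}$. For $m<n$, the corresponding inclusion for $E_m({\bf A}+{\bf B})$ holds for all such pairs if and only if $m\leq3$.
\end{corollary}

The smallest counterexamples therefore have order four for products and order five for sums. The centers in Lemma \ref{le:center} are easy to find in small orders. For $E_4({\bf A}+{\bf B})$ with $n=5$, we have $h=-(z^2+2zt)$ and may take $(z_0,t)=(2,-1)$. For $E_2({\bf AB})$ with $n=5$, we have $h=2z+t$ and may take $(z_0,t)=(1,-2)$. In the latter case, equation \eqref{eq:kappa} is solved by $z=2/(2+\kappa(\theta))$.

The result for products can also be stated in terms of the compound matrices $\wedge^m{\bf A}$. The squared Frobenius distance between $\wedge^m{\bf A}$ and $\wedge^m{\bf B}$ equals a function of the two spectra minus $2\re E_m({\bf AB}^{\sf H})$. Take a counterexample with separating direction $\gamma$, multiply $\bf A$ by an $m$th root of $\gamma$, and replace $\bf B$ by ${\bf B}^{\sf H}$. For every $2\leq m\leq n-2$, this gives normal matrices with
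\begin{equation}
\|{\wedge^m{\bf A}}-{\wedge^m{\bf B}}\|_F^2<\min_{\sigma\in S_n}\sum_{|I|=m}\Big|\prod_{i\in I}a_i-\prod_{i\in I}b_{\sigma(i)}\Big|^2.
\end{equation}
In the Hoffman--Wielandt inequality for the compounds, one therefore cannot require the matching to be induced by a matching of the original spectra.

Finally, suppose that the characteristic polynomial of ${\bf A}+{\bf B}$ were always a convex combination of the permuted polynomials. Then every $P$ would have the hull property for sums. The polynomial $e_4+e_2$ is of neither type, so Drury's theorem for Hermitian matrices \cite{DRUH} fails for normal matrices in every order $n\geq4$.

\section{Discussion}
\label{sec:discussion}
Our argument neither proves nor disproves the Marcus--de Oliveira conjecture. The construction needs a simple root of the quadratic $h(\cdot,t)$, and for $\det(\tau{\bf I}+{\bf A}\diamond{\bf B})$ this quadratic is a multiple of $(z+\tau)^2$.

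Theorem \ref{th:main} does constrain a possible proof of the conjecture. For $n\geq4$, the function $\det{\bf X}+\det({\bf I}+{\bf X})$ is of neither type. Hence there are normal pairs for which no single probability distribution on $S_n$ represents both $\det({\bf A}+{\bf B})$ and $\det({\bf I}+{\bf A}+{\bf B})$. Drury's example \cite{DRUC} shows that the weights must depend on the spectra. We find that they must change even when one spectrum is only translated.

The counterexamples are obtained by perturbation, and we have not tried to maximize their distance from the convex hull. They also leave open whether Huang's theorem \cite{HUA} extends from the determinant to the other coefficients when one of the two matrices is Hermitian.

\section{Conclusion}
\label{sec:conclusion}
We determined which coefficients of the characteristic polynomial of a product of normal matrices satisfy the convex hull inclusion, and did the same for sums in every degree below the determinant. More generally, a linear combination of the coefficients satisfies the inclusion if it is of Birkhoff type, is equivalent to the Marcus--de Oliveira conjecture if it is of determinant type, and violates the inclusion in all other cases.

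\appendices
\section{Proof of Lemma \ref{le:center}}
\label{ap:A}
Put $\nu=n-2=N+2$ and $R(t)=Q(t^{[\nu]})$. The coefficient of $t^k$ in $R$ is $-\binom\nu kc_{k+2}$ for sums and $\binom\nu kc_{k+1}$ for products. Since $P$ is not of Birkhoff type, $R$ is not the zero polynomial. Taylor's formula for the symmetric multi-affine polynomial $Q$ gives
\begin{equation}
\label{eq:taylor}
h(z,t)=R(t)+\frac{2R'(t)}{\nu}(z-t)+\frac{R''(t)}{\nu(\nu-1)}(z-t)^2.
\end{equation}
For sums, $h_2(t)=-\sum_{k=0}^N\binom Nkc_{k+4}t^k$. For products, $h_1(t)=\sum_{k=0}^N\binom Nkc_{k+2}t^k$. In each case this polynomial is nonzero, again because $P$ is not of Birkhoff type.

By \eqref{eq:taylor}, the reduced discriminant of $h(\cdot,t)$ is
\begin{equation}
\Delta=h_1^2-h_0h_2=\frac{(R')^2}{\nu^2}-\frac{RR''}{\nu(\nu-1)}.
\end{equation}
Suppose that $\Delta$ vanishes identically. On a disc where $R\neq0$, this says that $(R^{1/\nu})''=0$, so $R(t)=(\beta_0+\beta_1t)^\nu$. As $P$ is not of Birkhoff type, we have $\beta_1\neq0$ for sums and $\beta_0\beta_1\neq0$ for products. Comparing coefficients shows that $P$ is of determinant type with $\tau=\beta_0/\beta_1$, which is excluded. Hence $\Delta$ is not the zero polynomial.

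Let $N=0$, so that the $h_j$ are constants. For sums, $h_2\neq0$ and $\Delta\neq0$, and either root of $h$ will do. For products, $h=c_1+2c_2z+c_3z^2$ with $c_2\neq0$ and $(c_1,c_3)\neq(0,0)$. If $c_3\neq0$, there are two distinct roots, and at least one is nonzero. If $c_3=0$, the root $-c_1/(2c_2)$ is simple and nonzero.

Now let $N\geq1$, so that $\nu\geq3$. Choose a disc in the $t$-plane that avoids the zeros of all the nonzero polynomials among $R,\Delta,h_1,h_2$. On this disc, the roots of $h(\cdot,t)$ are simple and holomorphic in $t$. There are two of them if $h_2\not\equiv0$, and one otherwise.

We claim that at least one root is not constant. Suppose that $h(z_1,t)=0$ for all $t$, and write $R(t)=\sum_{k=0}^\nu r_k(t-z_1)^k$. Then \eqref{eq:taylor} becomes
\begin{equation}
0=h(z_1,t)=\sum_{k=0}^\nu\frac{(\nu-k)(\nu-1-k)}{\nu(\nu-1)}\,r_k(t-z_1)^k,
\end{equation}
so $R$ vanishes at $z_1$ to order at least $\nu-1\geq2$. If $h_2\equiv0$, this is impossible because $\deg R\leq1$. If $h_2\not\equiv0$, it cannot happen for both roots, because $2(\nu-1)>\nu\geq\deg R$. This proves the claim.

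Let $z(t)$ be a nonconstant root. Choose $t$ in the disc with $z(t)\neq0$ and $z'(t)\neq0$, and put $z_0=z(t)$. Conditions (i) and (ii) hold. We have $z_0\neq t$, because $h(t,t)=R(t)\neq0$. Differentiating $h(z(t),t)=0$ shows that $\partial_th(z_0,t)\neq0$. Finally, $Q$ is symmetric and affine in each variable, so
\begin{equation}
Q(z_0^{[3]},t^{[N-1]})=h(z_0,t)+\frac{z_0-t}{N}\,\partial_th(z_0,t)\neq0.
\end{equation}
This gives (iii) and completes the proof.

\end{document}
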